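\documentclass[11pt,a4paper]{amsart}

\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Commutative nilpotent transformation semigroups: a short proof]{The largest commutative nilpotent transformation semigroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M20, 20M14}

\begin{abstract}
Cain, Malheiro and Paulista proved that a commutative nilpotent semigroup of transformations of an $n$-element set has at most $\max_{1\leqslant t\leqslant n}t^{n-t}$ elements, and that this bound is attained exactly by the largest null semigroups, which had been described by Cameron et al. We give a short, self-contained proof of both statements. It rests on one observation: an element of such a semigroup is determined by its values at the points that lie in the image of no element.
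\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following theorem of Cain, Malheiro and Paulista \cite{CMP}. If $X$ is a set with $n$ elements, then the largest commutative nilpotent subsemigroups of the full transformation semigroup $\mathcal{T}(X)$ have order $\max_{1\leqslant t\leqslant n}t^{n-t}$, and all of them are null. The null subsemigroups of maximum order had been found earlier by Cameron et al.\ \cite{Null}.

The proof in \cite{CMP} divides $X$ into layers, encodes the semigroup as a labelled tree, and rearranges that tree into the tree of a null semigroup, to which the results of \cite{Null} are applied. A further argument is needed when the zero is not a constant map. Paulista \cite{Paulista} later obtained the theorem again, as a corollary of a result on commutative semigroups with a unique idempotent, using a more elaborate version of the tree method.

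Our proof is a direct count. Let $I$ be the union of the images of the elements of the semigroup. We show that restriction to $X\setminus I$ is injective, so that there are at most $|I|^{n-|I|}$ elements. In the extremal case every map $X\setminus I\to I$ occurs as a restriction, and a one-line calculation then identifies the semigroup. There is no ordering of $X$, no tree, and no distinction according to the rank of the zero. The results of \cite{Null} on the largest null semigroups are not assumed, and they follow as a special case.

The idea behind the count is borrowed from linear algebra. An element of a commutative algebra of matrices is determined by its action on a set of module generators, and generators are supplied by Nakayama's lemma. This is the module-theoretic approach to Schur's bound on the dimension of such an algebra; see Gustafson \cite{Gustafson} and Cowsik \cite{Cowsik}. Lemma~\ref{restriction} below is its counterpart for transformations. The set $I$ also appears in \cite{CMP}, where a point outside it is removed in the inductive construction of the layers.

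Similar extremal questions have been answered for other classes. Without commutativity, a nilpotent subsemigroup of $\mathcal{T}(X)$ can have as many as $(n-1)!$ elements, and Biggs, Rankin and Reis \cite{BRR} showed that this is the maximum. Gray and Mitchell \cite{GM} treated several further kinds of subsemigroups of $\mathcal{T}(X)$, while Ara\'ujo, Bentz and Konieczny \cite{ABK} found the largest commutative nilpotent subsemigroups of the symmetric inverse semigroup.

Section~\ref{Preliminaries} fixes the notation and presents the null semigroups that attain the bound. Section~\ref{Main} contains the proof of the bound, followed by that of the classification.

\section{Preliminaries}\label{Preliminaries}

From now on $X$ is a finite set with $n\geqslant 1$ elements. Maps are written on the right and composed from left to right. For $Y\subseteq X$ and $S\subseteq\mathcal{T}(X)$ we write $YS=\{y\beta: y\in Y,\ \beta\in S\}$.

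A semigroup $S$ with zero $e$ is \emph{nilpotent} if $S^m=\{e\}$ for some $m\geqslant 1$, and \emph{null} if $S^2=\{e\}$. The zero of a subsemigroup of $\mathcal{T}(X)$ need not be a constant map.

As in \cite{Null,CMP}, let $(n)\xi$ be the maximum of $t^{n-t}$ over $t\in\{1,\ldots,n\}$, and let $(n)\alpha$ be the largest $t$ at which it is attained. We have $(1)\xi=(2)\xi=1$ and $(3)\xi=2$, and taking $t=n-2$ gives
\begin{equation}\label{xi large}
(n)\xi\geqslant(n-2)^2\geqslant n\qquad\text{for } n\geqslant 4.
\end{equation}

For $n\geqslant 3$ the maximum is attained only at $t=(n)\alpha$, as noted in \cite{Null}. Indeed, $(n-t)\log t$ is strictly concave in $t$, so two distinct maximizers would be consecutive integers. Their powers would be both equal and coprime, forcing $(n)\xi=1$.

The extremal semigroups of \cite{Null} have the following form. For $z\in Y\subseteq X$, let
\[
N(Y,z)=\{\beta\in\mathcal{T}(X): \im\beta\subseteq Y \text{ and } Y\beta=\{z\}\}.
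\]
This set has $|Y|^{n-|Y|}$ elements. It contains the constant map with value $z$, and the product of any two of its elements is that map. So every subset of $N(Y,z)$ containing this constant map is a null semigroup. Taking $|Y|=(n)\alpha$, we see that $\mathcal{T}(X)$ has null subsemigroups of every order from $1$ to $(n)\xi$.

\section{The largest commutative nilpotent subsemigroups of $\mathcal{T}(X)$}\label{Main}

Throughout this section, $S$ is a commutative nilpotent subsemigroup of $\mathcal{T}(X)$ with zero $e$, and
\[
I=XS=\bigcup_{\beta\in S}\im\beta,\qquad G=X\setminus I.
\]

\begin{lemma}\label{restriction}
If $\beta,\gamma\in S$ agree on $G$, then $\beta=\gamma$.
\end{lemma}

\begin{proof}
Let $D=\{x\in X: x\beta\neq x\gamma\}$. If $x\in D$, then $x\notin G$, so $x=y\delta$ for some $y\in X$ and $\delta\in S$. By commutativity,
\[
(y\beta)\delta=x\beta\neq x\gamma=(y\gamma)\delta,
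\]
and so $y\in D$. Thus $D\subseteq DS$. Iterating, $D\subseteq DS^m$ for every $m$, and nilpotency gives $D\subseteq\im e$. But $\beta$ and $\gamma$ agree on $\im e$, because $e\beta=e=e\gamma$. Hence $D$ is empty.
\end{proof}

\begin{theorem}\label{bound}
We have
\begin{equation}\label{count}
|S|\leqslant |I|^{|G|}\leqslant(n)\xi.
\end{equation}
Consequently, $(n)\xi$ is the maximum order of a commutative nilpotent subsemigroup of $\mathcal{T}(X)$, and every such semigroup has the same order as some null subsemigroup of $\mathcal{T}(X)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{restriction}, $\beta\mapsto\beta|_G$ is an injection from $S$ into the set of maps $G\to I$. As $|G|=n-|I|$, this proves \eqref{count}. The other assertions follow because null semigroups are commutative and nilpotent, and occur in $\mathcal{T}(X)$ with every order up to $(n)\xi$.
\end{proof}

\begin{example}\label{example}
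Let $X=\{1,\ldots,n\}$ with $n\geqslant 4$, and let $S$ be generated by the map $i\mapsto\max\{i-1,1\}$. Then $G=\{n\}$, and the $n-1$ elements of $S$ are distinguished by their values at $n$. So $|S|=|I|^{|G|}$, although $S$ is not null. The proof below shows that this cannot happen when $|G|\geqslant 2$.
\end{example}

It remains to determine when both inequalities in \eqref{count} are equalities.

\begin{theorem}\label{classification}
We have $|S|=(n)\xi$ if and only if one of the following holds:
\begin{enumerate}
\item $S=N(Y,z)$ for some $z\in Y\subseteq X$ with $|Y|=(n)\alpha$;
\item $n=2$ and $S$ consists of the identity map alone.
\end{enumerate}
In particular, every commutative nilpotent subsemigroup of $\mathcal{T}(X)$ of maximum order is null.
\end{theorem}

\begin{proof}
The semigroups listed are null and have order $(n)\xi$. Conversely, suppose that $|S|=(n)\xi$. If $n\leqslant 2$, then $(n)\alpha=n$ and $S=\{e\}$, where the idempotent $e$ is either constant or the identity on two points. This gives (1) with $Y=X$, or (2).

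Let $n\geqslant 3$. Equality holds throughout \eqref{count}, so $|I|=(n)\alpha$, the set $G$ is non-empty, and
\begin{equation}\label{onto}
\text{every map } G\to I \text{ is the restriction of an element of } S.
\end{equation}
Fix $g\in G$ and put $z=ge$. Then $z\in I$, and every element of $S$ fixes $z$. We claim that $y\gamma=z$ for all $y\in I$ and $\gamma\in S$.

Suppose first that $G$ contains a point $h\neq g$. By \eqref{onto}, there are $\beta,\delta\in S$ with $g\beta=y$, $h\beta=z$ and $h\delta=g\gamma$. Then
\[
y\gamma=g\beta\gamma=g\gamma\beta=h\delta\beta=h\beta\delta=z\delta=z.
\]

Suppose instead that $G=\{g\}$. Then $(n)\xi=|I|=n-1$, so \eqref{xi large} forces $n=3$ and $|S|=2$. The non-zero element of $S$ is nilpotent, so it is not its own square, and hence $S^2=\{e\}$. By \eqref{onto}, $y=g\beta$ for some $\beta\in S$, and so $y\gamma=g\beta\gamma=ge=z$.

The claim shows that $S\subseteq N(I,z)$. Both sets have $|I|^{|G|}$ elements, so they are equal.
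\end{proof}

Since the zero of $N(Y,z)$ is constant, Theorems~\ref{bound} and~\ref{classification} also give the remaining assertion of \cite{CMP}: if $n\geqslant 3$ and the zero of $S$ has rank at least $2$, then $|S|<(n)\xi$.

\end{document}
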